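# A short proof that sub-Riemannian manifolds fail CD(K,N) for every full-support measure and every N ≤ ∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navarro and Pan proved that a sub-Riemannian manifold which is not Riemannian satisfies no condition $\mathrm{CD}(K,N)$ with $N<\infty$, whatever full-support Radon measure it carries. We give a short proof. It uses the Brunn–Minkowski inequality, differentiation of measures, and two known facts about the exponential map, which we reprove in an appendix. The same proof settles the case $N=\infty$, which Navarro and Pan left open.

## 1. Introduction

Let $M$ be a connected smooth $n$-manifold without boundary. Let $X_1,\dots,X_k$ be smooth vector fields which, together with their iterated brackets, span every tangent space (Hörmander's condition). Put $\mathcal D_x=\operatorname{span}\{X_i(x)\}$. Its dimension may vary with $x$.

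An absolutely continuous curve $c:[0,1]\to M$ has *control* $u\in L^2([0,1],\mathbb R^k)$ if $\dot c=\sum_i u_iX_i(c)$ almost everywhere. The sub-Riemannian distance $d(x,y)$ is the infimum of $\|u\|_{L^2}$ over the controls of curves from $x$ to $y$. It induces the topology of $M$. A *geodesic* is a constant-speed minimizing curve on $[0,1]$; equivalently, it is a curve with a control attaining this infimum. See [ABB, Chapter 3].

**Theorem.** *Let $\mathfrak m$ be a Radon measure on $M$ such that $(M,d,\mathfrak m)$ satisfies $\mathrm{CD}(K,N)$ for some $K\in\mathbb R$ and $N\in(1,\infty]$. Then $\mathcal D_x=T_xM$ at every interior point $x$ of $\operatorname{supp}\mathfrak m$.*

*In particular, if $\mathcal D\ne TM$, then no full-support Radon measure makes $(M,d)$ a $\mathrm{CD}(K,N)$ space.*

The word "interior" cannot be dropped, because the weighted Grushin half-plane is a $\mathrm{CD}(0,N)$ space [PW], [RS, §1.5].

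### Previous results

For measures with smooth positive density, Juillet proved the failure of CD for Heisenberg groups [J1] and then whenever $\dim\mathcal D_x<n$ everywhere [J2]. Magnabosco and Rossi treated two-dimensional and strongly regular almost-Riemannian manifolds [MR1]. Rizzi and Stefani treated all structures, including the case $N=\infty$ [RS]. The recent paper [MR2] treats sub-Finsler Carnot groups with Haar measure.

For arbitrary full-support Radon measures and $N<\infty$, the theorem is due to Navarro and Pan [NP, Theorem 1]. To our knowledge, theirs is the only previous proof. It combines:

- the universal infinitesimal Hilbertianity of sub-Riemannian manifolds [LLP];
- compactness and stability of RCD spaces under measured Gromov–Hausdorff convergence;
- Gigli's splitting theorem [G];
- the Monti–Pigati–Vittone theorem on blow-ups of possibly abnormal geodesics [MPV], which they extend to varying rank.

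The splitting theorem requires $N<\infty$, and they leave $N=\infty$ open.

### What is new

Our proof uses none of these four ingredients, and it covers $N=\infty$. It takes place in one coordinate chart. The CD condition enters only through the Brunn–Minkowski inequality (BM) below, so that inequality already fails.

The idea is to study the lower density $\rho$ of $\mathfrak m$ with respect to Lebesgue measure. Brunn–Minkowski forces $0<\rho<\infty$ everywhere. Along a suitable geodesic leaving a point $p$ with $\mathcal D_p\ne T_pM$, it forces $\log\rho$ to increase by at least $s\log(1/s)-O(s)$ in time $s$. Applied to the same geodesic, run backwards through $p$, it allows an increase of only $O(s)$.

Several ideas are borrowed. Testing Brunn–Minkowski on infinitesimal sets at the ends of a geodesic is Juillet's method [J1, J2]. The use of lower densities follows Borell's treatment of convex measures on $\mathbb R^n$ [Bo]. Step 3 adapts Krener's proof of Chow's theorem [Kr]. Pan observed that a vanishing density violates Brunn–Minkowski on the weighted Grushin plane [RS, §1.5].

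## 2. Standard tools

### The Brunn–Minkowski inequality

Let $Z_t(A,B)$ be the set of points $\gamma(t)$, where $\gamma$ ranges over the geodesics from $A$ to $B$. Its measure is understood as outer measure.

Assume the hypothesis of the theorem. Decreasing $K$, we may take $K<0$. Fix a coordinate domain $U\subset\operatorname{supp}\mathfrak m$ of diameter at most $1$, and identify it with an open subset of $\mathbb R^n$. It suffices to prove that $\mathcal D=TM$ on $U$.

There is $\kappa\ge0$ such that, for all compact $A,B\subset U$ of positive measure and all $t\in(0,1)$,
$$
\mathfrak m(Z_t(A,B))\ \ge\ e^{-\kappa t(1-t)}\,\mathfrak m(A)^{1-t}\,\mathfrak m(B)^t. \tag{BM}
$$
Indeed, apply the CD condition to the normalized restrictions of $\mathfrak m$ to $A$ and $B$, and use Jensen's inequality ([St, Proposition 2.1], [V, Theorem 30.7]). For $N=\infty$ this gives (BM) with $\kappa=|K|/2$. For $N<\infty$ it gives
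$$
\mathfrak m(Z_t(A,B))^{1/N}\ge \tau_{1-t}\,\mathfrak m(A)^{1/N}+\tau_t\,\mathfrak m(B)^{1/N},
\qquad \tau_t=t\Big(\frac{\sinh t\omega}{t\sinh\omega}\Big)^{1-1/N}, \tag{1}
$$
where $\omega=\sqrt{|K|/(N-1)}$. Since $e^{-s}\sinh(s)/s$ is decreasing, $\tau_t\ge te^{-\omega(1-t)}$. The weighted AM–GM inequality now gives (BM) with $\kappa=2N\omega$.

### The exponential map

Let $H(x,\lambda)=\frac12\sum_i\langle\lambda,X_i(x)\rangle^2$ on $T^*M$. The Hamiltonian trajectory through $(x,\lambda)$ projects to the curve $t\mapsto\exp_x(t\lambda)$. The initial velocity of this curve is
$$v_x(\lambda)=\sum_i\langle\lambda,X_i(x)\rangle X_i(x),$$
and $v_x$ is a linear map of $T_x^*M$ onto $\mathcal D_x$.

We use two known facts. Neither involves $\mathfrak m$ or curvature, and both are proved in the appendix.

**Fact A** (short normal curves minimize; cf. [ABB, Theorem 4.65]). *The zero section of $T^*M$ has an open neighbourhood $\mathcal O$ such that, for $(x,\lambda)\in\mathcal O$, the curve $\exp_x(t\lambda)$, $0\le t\le1$, is the only geodesic from $x$ to $\exp_x\lambda$.*

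**Fact B** (Agrachev–Barilari–Rizzi [ABR, Theorem 5.17 and Lemma 6.27]). *For every $x$, the Jacobian $J_x(\lambda)=\det d_\lambda\exp_x$ does not vanish to infinite order at $\lambda=0$.*

Restrict $\mathcal O$ to those covectors whose geodesics stay in $U$. Call $(x,\lambda)\in\mathcal O$ *regular* if $J_x(\lambda)\neq0$. We record three consequences.

**(E1)** *If $(x,\lambda_0)$ is regular, then each pair $(a,b)$ near $(x,\exp_x\lambda_0)$ is joined by a unique geodesic $t\mapsto F_t(a,b)$. It lies in $U$, and $F$ is smooth in $(t,a,b)$.*

This follows from Fact A and the inverse function theorem for $(a,\lambda)\mapsto(a,\exp_a\lambda)$.

**(E2)** *In this situation, for all $\lambda$ near $\lambda_0$ and all small $s>0$,*
$$F_{s/(1+s)}\big(\exp_x(-s\lambda),\ \exp_x\lambda\big)=x.$$

Indeed, $t\mapsto\exp_x\big(((1+s)t-s)\lambda\big)$ is the projection of a Hamiltonian trajectory starting near $(x,\lambda_0)$, hence in $\mathcal O$. So it is the geodesic between these two points.

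**(E3)** *For each $x\in U$ there is an open ball $\Omega_x\subset\mathcal O\cap T_x^*M$, centred at $0$, in which the regular covectors are open and dense. The image under $\exp_x$ of any nonempty open subset of $\Omega_x$ has an interior point.*

By Fact B, some partial derivative of $J_x$ (possibly of order zero) has no zero on a small ball $\Omega_x$. Hence $J_x$ cannot vanish identically on a nonempty open subset of $\Omega_x$. The second assertion follows because $\exp_x$ is a local diffeomorphism at regular covectors.

## 3. Proof of the theorem

### Step 1. The lower density

A *body* is a compact convex neighbourhood of $0$ in $\mathbb R^n$. Write $|E|$ for Lebesgue measure. For $x\in U$, define
$$
\rho(x)=\inf_{E\text{ a body}}\ \liminf_{r\to0^+}\frac{\mathfrak m(x+rE)}{|rE|}\in[0,\infty],
\qquad G=\{x\in U:\rho(x)>0\}.
$$
Let $\mathfrak m=h\,dx+\mathfrak m_s$ be the Lebesgue decomposition on $U$, and let $B_r(x)$ denote Euclidean balls. The differentiation theorems [Ru, Theorems 7.7 and 7.13–7.15] give the following.

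- Lebesgue-almost every $x$ is a Lebesgue point of $h$ with $\mathfrak m_s(B_r(x))=o(r^n)$. At such a point, $\rho(x)=h(x)<\infty$.
- At $\mathfrak m_s$-almost every $x$ we have $\mathfrak m_s(B_r(x))/r^n\to\infty$. At such a point, $\rho(x)=\infty$.

So $\rho>0$ holds $\mathfrak m$-almost everywhere, and $\rho<\infty$ holds Lebesgue-almost everywhere. Since $U\subset\operatorname{supp}\mathfrak m$,
$$
G\text{ is dense in }U,\qquad \{\rho=\infty\}\text{ has no interior point.} \tag{2}
$$

### Step 2. Brunn–Minkowski for the density

**Lemma.** *Let $(x,\lambda_0)$ be regular, and let $F$ be as in* (E1). *There is a constant $C$ such that, for all $(a,b)\in G\times G$ near $(x,\exp_x\lambda_0)$ and all $t\in(0,1)$,*
$$
\rho(F_t(a,b))\ \ge\ e^{-Ct}\,\rho(a)^{1-t}\rho(b)^t. \tag{3}
$$
*If moreover $\mathcal D_a\ne T_aM$, then*
$$
\rho(F_t(a,b))\ \ge\ t^{-t}\,e^{-Ct}\,\rho(a)^{1-t}\rho(b)^t. \tag{4}
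$$

*Proof.* Since $F_0(a,b)=a$ and $F_1(a,b)=b$, the matrices
$$P_t=\frac{\partial_aF_t}{1-t},\qquad Q_t=\frac{\partial_bF_t}{t}$$
extend smoothly to $t\in[0,1]$. We have $P_0=I$ and $Q_0=\partial_b\big(\partial_tF|_{t=0}\big)$. The initial velocity $\partial_tF|_{t=0}$ lies in $\mathcal D_a$ for every $b$, so **the range of $Q_0$ lies in $\mathcal D_a$**. In particular, $\det Q_0=0$ if $\mathcal D_a\ne T_aM$.

Hence there is a constant $c\ge0$, uniform in $t$ and in $(a,b)$ near $(x,\exp_x\lambda_0)$, such that
$$|\det P_t|\le\alpha:=e^{ct},\qquad |\det Q_t|\le\beta,$$
where $\beta=e^c$ if $\mathcal D_a=T_aM$, and $\beta=te^c$ otherwise.

Fix $t,a,b$ and a body $E$, and put $z=F_t(a,b)$. Choose bodies $E_0,E_1$ with
$$P_tE_0\subset E,\qquad Q_tE_1\subset E,\qquad |E|\le\alpha|E_0|,\qquad |E|\le\beta|E_1|.$$
For an invertible matrix, take the preimage of $E$. For a singular matrix the preimage has infinite volume, and we intersect it with a large closed ball.

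For $w_0\in E_0$ and $w_1\in E_1$, Taylor's formula gives
$$F_t(a+rw_0,\,b+rw_1)=z+r\big((1-t)P_tw_0+tQ_tw_1\big)+O(r^2).$$
Since $E$ is a convex neighbourhood of $0$, there is a constant $L$ such that, for small $r$,
$$Z_t(a+rE_0,\ b+rE_1)\subset z+(r+Lr^2)E.$$
By (BM),
$$
\frac{\mathfrak m\big(z+(r+Lr^2)E\big)}{|rE|}\ \ge\ e^{-\kappa t}
\left(\frac{\mathfrak m(a+rE_0)}{\alpha\,|rE_0|}\right)^{1-t}
\left(\frac{\mathfrak m(b+rE_1)}{\beta\,|rE_1|}\right)^{t}.
$$
Take the lower limit as $r\to0$, and then the infimum over $E$. This yields
$$\rho(z)\ge e^{-\kappa t}\big(\rho(a)/\alpha\big)^{1-t}\big(\rho(b)/\beta\big)^t,$$
which implies (3) and (4) with $C=\kappa+2c$. ∎

### Step 3. The interior of $G$ is dense

Let $V\subset U$ be open and nonempty. By (2), $G\cap V$ contains a point. Let $S$ be a nonempty embedded submanifold of largest dimension contained in $G\cap V$. We claim that $\dim S=n$, so that $S$ is open.

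Suppose that $\dim S<n$. If all the $X_i$ were tangent to $S$, their brackets would be too, contrary to Hörmander's condition. So $\mathcal D_x\not\subset T_xS$ for some $x\in S$. The regular $\lambda\in\Omega_x$ with $v_x(\lambda)\notin T_xS$ therefore form a nonempty open set. By (E3) and (2), one of them satisfies $y:=\exp_x\lambda\in G$.

Take $F$ as in (E1) for $(x,\lambda)$, and consider the map $(a,t)\mapsto F_t(a,y)$ for $a\in S$ near $x$. Its differential at $(x,0)$ is $(w,\sigma)\mapsto w+\sigma v_x(\lambda)$, which is injective. So for small $t_0>0$, the map embeds a neighbourhood of $(x,t_0)$ in $S\times(0,1)$ into $V$. By (3), the image lies in $G$. This contradicts the maximality of $\dim S$.

### Step 4. The density is positive and finite everywhere

Let $p\in U$. Fix a regular $\lambda_0\in\Omega_p$, and fix $s\in(0,1)$ small enough for (E2). By (E3) and Step 3, each of the conditions
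$$\exp_p(-s\lambda)\in\operatorname{int}G,\qquad \exp_p\lambda\in\operatorname{int}G$$
holds on an open dense set of $\lambda\in\Omega_p$. Choose $\lambda$ near $\lambda_0$ satisfying both. Then (E2) and (3) give $\rho(p)>0$. Thus $G=U$.

If $\rho(p)=\infty$, then (3) gives $\rho(\exp_p(\lambda/2))=\infty$ for every regular $\lambda\in\Omega_p$. By (E3), the set $\{\rho=\infty\}$ would then have an interior point, contrary to (2). Hence $0<\rho<\infty$ on $U$.

### Step 5. Conclusion

Suppose that $\mathcal D_p\ne T_pM$ for some $p\in U$. By (E3), we can choose $\lambda\in\Omega_p$ such that $\lambda$ and $-\lambda$ are both regular. By Step 4, the function
$$f(s)=\log\rho(\exp_p(s\lambda))$$
is finite on $[-1,1]$. Let $C$ be a constant for which the Lemma holds at both $(p,\lambda)$ and $(p,-\lambda)$, and let $s>0$ be small.

Apply (4) to the geodesic from $p$ to $\exp_p\lambda$ at time $s$:
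$$f(s)\ \ge\ (1-s)f(0)+sf(1)-Cs+s\log(1/s).$$
By (E2), the geodesic from $\exp_p(s\lambda)$ to $\exp_p(-\lambda)$ passes through $p$ at time $s/(1+s)$. Applying (3) to it and rearranging gives
$$f(s)\ \le\ (1+s)f(0)-sf(-1)+Cs.$$
Comparing the two inequalities and dividing by $s$, we obtain
$$\log(1/s)\ \le\ 2f(0)-f(1)-f(-1)+2C.$$
This is false for small $s$. The theorem is proved. ∎

**Remark.** For $N<\infty$, which is the theorem of Navarro and Pan, Step 3 can be omitted. In the proof of the Lemma, use (1) in place of (BM) and keep only its last term. This shows that $\rho(F_t(a,b))>0$ as soon as $\rho(b)>0$. Step 4 then needs only $\exp_p\lambda\in G$, which (2) and (E3) provide.

## Appendix. Proofs of the two known facts

These proofs are included for completeness. If $(x(t),\lambda(t))$ is the Hamiltonian trajectory starting at $(x,\lambda)$, its projection has the control $u_\lambda=\big(\langle\lambda(t),X_i(x(t))\rangle\big)_{i=1}^k$.

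### Proof of Fact A

This is the usual calibration argument. We show that, for $(x,\lambda)$ near any given point $(x_0,0)$, the control $u_\lambda$ is the only control of least norm from $x$ to $\exp_x\lambda$.

Take a chart onto $\mathbb R^n$ centred at $x_0$. Multiply the $X_i$ by a compactly supported cutoff equal to $1$ on the unit ball. This is harmless for $|x|<1/2$ and small $\lambda$. Indeed, $\|u_\lambda\|=O(|\lambda|)$, whereas the controls of curves from $x$ that leave the unit ball have norm bounded away from zero.

For small $\lambda\in\mathbb R^n$, the maps $q\mapsto\exp_q(t\lambda)$, $0\le t\le1$, are uniformly $C^1$-close to the identity, so they are diffeomorphisms of $\mathbb R^n$. The method of characteristics therefore gives a smooth solution on $[0,1]\times\mathbb R^n$ of
$$\partial_t\varphi+\tfrac12\sum_i(X_i\varphi)^2=0,\qquad\varphi(0,q)=\langle\lambda,q\rangle.$$
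The curve $\exp_x(t\lambda)$ is an integral curve of $\sum_i(X_i\varphi)X_i$, and $u_\lambda=(X_i\varphi)_i$ along it.

For any curve $c$ with control $u$, integrating $\frac{d}{dt}\varphi(t,c(t))$ gives
$$
\tfrac12\|u\|^2=\varphi(1,c(1))-\varphi(0,c(0))+\tfrac12\int_0^1\sum_i\big(u_i(t)-X_i\varphi(t,c(t))\big)^2\,dt.
$$
So among controls from $x$ to $\exp_x\lambda$, the norm is least exactly when the last integral vanishes. By uniqueness for ODEs, this means that $c(t)=\exp_x(t\lambda)$ and $u=u_\lambda$. ∎

### Proof of Fact B

*Reduction to polynomial fields.* As in [ABR], we use the nilpotent approximation of the vector fields ([Be, §5], [ABB, Chapter 10]). It provides coordinates centred at $x$ and linear maps $\delta_\varepsilon=\operatorname{diag}(\varepsilon^{w_1},\dots,\varepsilon^{w_n})$ with the following properties.

- The fields $\varepsilon\,\delta_\varepsilon^*X_i$ converge in $C^\infty_{\rm loc}(\mathbb R^n)$, as $\varepsilon\to0$, to fields $\hat X_i$ satisfying Hörmander's condition.
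- The $j$-th component of $\hat X_i$ is a polynomial in the first $j-1$ coordinates.

The Hamiltonian flow of the $\hat X_i$ is complete. Indeed, $|u_\lambda(t)|$ is constant, the triangular form keeps the base curve bounded on bounded time intervals, and the covector then solves a linear equation with bounded coefficients. Thus their exponential map $\widehat{\exp}$ at $0$ is analytic on $\mathbb R^n$.

The exponential map at $0$ of the fields $\varepsilon\,\delta_\varepsilon^*X_i$ is
$$\lambda\mapsto\delta_\varepsilon^{-1}\exp_x(\varepsilon^2\delta_\varepsilon^{-1}\lambda),$$
and it converges smoothly to $\widehat{\exp}$ near $0$. If $J_x$ vanished to infinite order at $0$, so would the Jacobians of all these maps, and hence the Jacobian of $\widehat{\exp}$. By analyticity the latter would vanish identically. By Sard's theorem the image of $\widehat{\exp}$ would then be a null set.

It remains to show that this image has an interior point. This is Agrachev's theorem [A], and we give a version of his argument.

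*The image has an interior point.* From now on all objects refer to the fields $\hat X_i$ and the starting point $0$. Let $\mathcal E(u)$ be the endpoint of the curve with control $u$. By the triangular form, $\mathcal E$ is given by iterated integrals. It is therefore a continuous polynomial map $L^2\to\mathbb R^n$, and it is weakly sequentially continuous.

We use the Lagrange multiplier rule [ABB, Chapter 8]: if $u=(d_u\mathcal E)^*\xi$ for some $\xi\in\mathbb R^n$, then $u=u_\lambda$ for a Hamiltonian trajectory going from $(0,\lambda)$ to $(\mathcal E(u),\xi)$ in time $1$.

Let $\ell$ be the largest rank of $d\mathcal E$ at the controls $u_\lambda$, $\lambda\in\mathbb R^n$. By analyticity in $\lambda$, this rank is attained on a dense set. Choose such a $\lambda_0$ so small that, by the proof of Fact A, $u_0=u_{\lambda_0}$ is the only control of least norm reaching $y_0=\widehat{\exp}\,\lambda_0$.

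For $y\in\mathbb R^n$ and $j\ge1$, let $u_{y,j}$ minimize $\|u\|^2+j|\mathcal E(u)-y|^2$. A minimizer exists by weak continuity, and
$$\|u_{y,j}\|^2+j\,|\mathcal E(u_{y,j})-y|^2\le d(0,y)^2. \tag{5}$$
Being a critical point, $u_{y,j}$ lies in the range of $(d_{u_{y,j}}\mathcal E)^*$. So it is one of the controls $u_\lambda$, and $d\mathcal E$ has rank at most $\ell$ there.

Let $y\to y_0$ and $j\to\infty$. By (5), every weak limit point of $u_{y,j}$ reaches $y_0$ and has norm at most $d(0,y_0)=\|u_0\|$, so it equals $u_0$. By (5) the norms converge too, so $u_{y,j}\to u_0$ strongly.

Hence there are a neighbourhood $W$ of $y_0$ and $\sigma>0$ such that, for $y\in W$ and large $j$, the map $d_{u_{y,j}}\mathcal E$ has $\ell$ singular values at least $\sigma$. Its other singular values vanish, because its rank is at most $\ell$. We can therefore write
$$u_{y,j}=(d_{u_{y,j}}\mathcal E)^*\xi_{y,j}\qquad\text{with}\qquad|\xi_{y,j}|\le d(0,y)/\sigma.$$

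Fix $y\in W$. Along a subsequence, $(\mathcal E(u_{y,j}),\xi_{y,j})$ converges to some $(y,\xi)$. The Hamiltonian flow at time $-1$ sends every term of this sequence to the fibre over $0$. By continuity it does the same to $(y,\xi)$. Thus $W$ lies in the image of $\widehat{\exp}$. ∎
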